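\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cQ}{\mathcal{Q}}

\title{Hamilton decompositions of regular graphs perturbed by a random graph of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that there is an absolute constant $r_0$ with the following property. For every fixed $r\ge r_0$ and every $d=d(n)$, adding a uniformly random $r$-regular graph to an arbitrary $d$-regular graph on $n$ vertices gives, with high probability, a multigraph that decomposes into Hamilton cycles and at most one perfect matching. The proof uses the recent resolution of the Linear Arboricity Conjecture for large degrees.
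\end{abstract}

\section{Introduction}

A \emph{Hamilton decomposition} of a regular graph is a partition of its edges into Hamilton cycles and, if the degree is odd, one perfect matching. Several central results say that a condition which forces one Hamilton cycle in a regular graph forces a whole decomposition. Csaba, K\"uhn, Lo, Osthus and Treglown \cite{CKLOT} proved this for Dirac's condition in large graphs, and K\"uhn and Osthus \cite{KO} proved it for dense robust expanders. Kim and Wormald \cite{KW} proved it for the uniformly random regular graph $G_{n,r}$ of fixed degree. For sparse pseudorandom graphs, approximate decompositions were obtained in \cite{DKLMPS}.

The \emph{randomly perturbed} model of Bohman, Frieze and Martin \cite{BFM} lies between the extremal and the random setting: one adds a few random edges to a given graph $G$. Espuny D\'iaz and Gir\~ao \cite{EG} were the first to take the added graph to be random regular. Dragani\'c and Keevash \cite{DK} showed that a $d$-regular graph together with a random $2$-factor is Hamiltonian w.h.p.\footnote{That is, with probability tending to $1$ as $n\to\infty$.} if $d=\omega(\log^3n)$, and conjectured that no assumption on $d$ is needed. Henderson, Longbrake, Mao and Morawski \cite{HLMM} proved this conjecture. Related work treats pancyclicity \cite{MYZ}, and several edge-disjoint Hamilton cycles in perturbed tournaments \cite{KKS}.

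Does a perturbation of bounded degree give a whole decomposition? Now about $d/2$ cycles must share $O(n)$ random edges, so a typical cycle gets only $O(n/d)$ of them. Moreover, every edge must be used, although $G$ may be sparse and disconnected. We show that the answer is yes, for all $d$. We write $G+R$ for the multigraph union, in which an edge common to $G$ and $R$ appears twice, so that $G+R$ is regular.

\begin{thm}\label{thm:main}
There is an absolute constant $r_0$ such that the following holds for every fixed $r\ge r_0$ and every $d=d(n)$. Let $G$ be a $d$-regular simple graph on $n$ vertices, and let $R\sim G_{n,r}$ have the same vertex set. Then w.h.p.\ $G+R$ has a Hamilton decomposition. The same holds if $R$ is the sum of $r$ independent uniformly random Hamilton cycles.
\end{thm}

The number of random edges is optimal up to a constant factor. Indeed, if $G$ consists of several disjoint copies of $K_{d+1}$, then each Hamilton cycle needs $n/(d+1)$ added edges, however they are placed. If $d$ is bounded, then $R$ avoids $G$ with probability bounded away from zero, so the theorem also holds for a random $r$-regular subgraph of the complement of $G$.

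The Linear Arboricity Conjecture of Akiyama, Exoo and Harary \cite{AEH} says that every graph of maximum degree $\Delta$ decomposes into $\lceil(\Delta+1)/2\rceil$ linear forests. Alon \cite{Alon} proved it asymptotically, and Christoph, Dragani\'c, Gir\~ao, Hurley, Michel and M\"uyesser \cite{CDGHMM} obtained the bound $\Delta/2+O(\log n)$. The recent preprint \cite{LAC} proves it for all large $\Delta$. Our proof relies on this last result, although the bound $\Delta/2+O(1)$ would suffice. That bound is also necessary: it follows by applying Theorem~\ref{thm:main} to many disjoint copies of a regular graph.

The next subsection outlines the proof, and Section~\ref{sec:prelim} collects our tools. The proof has three phases. In Section~\ref{sec:one} we find $d/2-O(1)$ linear forests with very few paths, in Section~\ref{sec:two} we close them into Hamilton cycles, and in Section~\ref{sec:three} we decompose the remaining edges.

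\subsection{Proof Overview}

By contiguity, we may think of $R$ as a bounded number of independent random Hamilton cycles. A decomposition of $G$ into $d/2+O(1)$ linear forests has $\Theta(n)$ paths in total. Joining two paths by P\'osa rotations \cite{Posa} in $R$ costs about $\log d$ random edges, while we can afford only $O(1)$ on average.

In Phase I we reduce the number of paths by a small power of $d$, at a constant cost per join. We first move the ends of the paths to random places. We then rotate them along a reserved subgraph of $G$ of degree about $d^{0.55}$. The main point is that a random pair of ends of a random forest, after one such rotation each, is spread out over all pairs of vertices. A fresh random edge therefore joins two paths of \emph{some} forest with constant probability. The reserve must itself be decomposed afterwards, which we do using a smaller reserve. This second reserve has no short directed cycles, as in \cite{Alon,AS}. We keep it almost exactly regular, so that K\"onig's theorem decomposes it with few paths.

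In Phase II a logarithmic cost per join is affordable. The difficulty is that the forests treated first may use up the random edges near the ends of later forests. We show that this happens to very few ends. These are then treated in a second pass, in which we move an end away whenever its surroundings are about to be exhausted. This is in the spirit of online routing in expanders \cite{AC}.

What remains is an arbitrary regular multigraph of bounded degree. In Phase III we show that any $2$-factor together with seven random Hamilton cycles has a Hamilton decomposition. We exchange edges along alternating cycles found by the second moment method, following \cite{CF,HLMM}, except that both sides of the exchange must now become Hamilton cycles.

\subsection{Notation}

All graphs have vertex set $V=[n]$, and parallel edges are distinct edges. We write $N_Q(X)$ for the set of vertices with a $Q$-neighbor in $X$, and $N_Q[X]=X\cup N_Q(X)$. Our probability bounds are uniform in the deterministic inputs. We omit inessential floors.

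A \emph{random cycle} is a uniformly random cyclic permutation $\sigma$ of $V$, identified with the Hamilton cycle with edges $x\sigma(x)$. We call $x\sigma(x)$ an \emph{out-edge} of $x$ and $\sigma(x)$ an \emph{out-neighbor}. Different random cycles are always independent. In a \emph{family} of random cycles, out-neighbors are counted with multiplicity. Given $j<n-1$ values of $\sigma$, another value equals a given vertex with probability at most $1/(n-j-1)$.

A \emph{forest} always means a spanning linear forest. A vertex $x$ carries $2-\deg_Q(x)$ \emph{ends} of a forest $Q$. A \emph{system} is a list of edge-disjoint forests and Hamilton cycles; the latter have no ends. It is \emph{$b$-bounded} if each vertex carries at most $b$ ends in total.

\section{Preliminaries}\label{sec:prelim}

Besides the theorems of K\"onig and Petersen and the local lemma, we use three known results.

\begin{thm}[\cite{LAC}]\label{thm:lac}
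For all sufficiently large $\Delta$, every simple graph of maximum degree $\Delta$ decomposes into $\lceil(\Delta+1)/2\rceil$ linear forests.
\end{thm}

\begin{thm}[\cite{KW}, see also \cite{Wor}]\label{thm:contig}
For fixed $r\ge3$, consider $\lfloor r/2\rfloor$ random cycles and, if $r$ is odd, an independent uniformly random perfect matching. They are edge-disjoint with probability bounded away from zero. Conditioned on this event, their union is contiguous to $G_{n,r}$, that is, the same properties hold w.h.p.\ in both models.
\end{thm}

\begin{thm}[Haxell \cite{Hax}, see {\cite[Theorem 2]{GH}}]\label{thm:hax}
Let the vertices of a graph be partitioned into classes. Either some independent set meets every class, or there is a nonempty set $I$ of classes whose union is dominated by at most $2|I|$ of its vertices.
\end{thm}

The next lemma follows from the integrality of network flows.

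\begin{lem}\label{lem:round}
Given weights in $[0,1]$ on the arcs of a digraph, there is a subdigraph in which each in-degree, each out-degree and the number of arcs is the floor or ceiling of the corresponding sum of weights.
\end{lem}

We use the inequalities of Chernoff and Azuma in the following standard forms.

\begin{lem}\label{lem:conc}
\begin{enumerate}[label=(\alph*)]
\item Let $X_1,X_2,\ldots\in[0,1]$ be revealed in turn. The probability that their conditional means sum to at most $\mu$ while $\sum X_j\ge2\mu$ is at most $e^{-\mu/3}$.
\item Let $f$ be a function of boundedly many random cycles that changes by $O(1)$ when two vertices are transposed in one cycle. Then w.h.p.\ $|f-\E f|\le n^{0.6}$.
\end{enumerate}
\end{lem}

A \emph{block} is a sequence of independent uniformly random pairs $(u,v)\in V^2$, called \emph{samples}. A sample is \emph{new} if $u\ne v$ and neither vertex occurs earlier in the block. The new samples form a matching whose law is invariant under permutations of $V$. Extending this matching uniformly at random gives a random cycle. We may therefore treat the new samples of each block as edges of one random cycle.

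The next lemma contains all the expansion that we need.

\begin{lem}\label{lem:sparse}
For positive integers $C,s$ there is $\delta>0$ such that the following holds with $h=h(C):=2C+6$. For $x,v\in V$ let $B_x(v)\subseteq V$ have size at most $K$, where $K\ge1$, and let $B_x(S)=\bigcup_{v\in S}B_x(v)$. Take a family of $s$ random cycles. Then w.h.p., for every $S$ with $|S|\le\delta n/K^2$, at most $|S|/C$ vertices $x$ have at least $h$ out-neighbors in $B_x(S)$.
\end{lem}

\begin{proof}
Let $y=|S|\ge1$ and $z=\lfloor y/C\rfloor+1$. We have $Ky/n\le(y/n)^{1/2}$. For small $\delta$, the probability of failure at size $y$ is thus at most
\[
\binom ny\binom nz\left(2^s\Big(\frac{2Ky}n\Big)^h\right)^z
\le\left(\Big(\frac{en}y\Big)^C\frac{eCn}y\,2^{s+h}\Big(\frac yn\Big)^{h/2}\right)^z\le\Big(\frac yn\Big)^z.
\]
The sum over $y\le\delta n$ is $o(1)$.
\end{proof}

Finally, we recall rotations of forests, as used in \cite{CDGHMM}. Let $x$ be an end of a forest $Q$, and let $xp$ be an edge not in $Q$. Either $Q+xp$ is a forest, or $Q+xp-pw$ is a forest for some edge $pw$ of $Q$. (If $p$ lies on the path of $x$, take $w$ on the side of $x$; otherwise either side works.) We call this operation a \emph{push} along $xp$, with \emph{pivot} $p$. In the second case it is a \emph{rotation}, and the end \emph{moves} from $x$ to $w$. Suppose $\deg_Q(p)=2$ and another end $y$ is not on the path of $x$. Then we can keep the two ends on different paths: if $p$ lies on the path of $y$, take $w$ on the side away from $y$.

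\section{Phase I: Joining most of the paths}\label{sec:one}

In this section we find $d/2-O(1)$ forests with polynomially fewer ends than Theorem~\ref{thm:lac} provides. We first move the ends to random places, then merge them using a reserve, and finally deal with the reserve.

\subsection{Scattering the ends}

Suppose that each end $a$ of a system has $s$ \emph{options}. These are vertices, each joined to the vertex of $a$ by its own random edge. If $Q$ is the forest of $a$, let $P(a)$ be the union of $N_Q[p]$ over the options $p$ of $a$. Call $a$ \emph{clean} if $P(a)$ contains no end of $Q$, is disjoint from $P(a')$ for all other ends $a'$ of $Q$, and the vertex of $a$ is not an option of any end of $Q$.

\begin{lem}[Scattering lemma]\label{lem:scatter}
For every $b$ there are $s,b_1$ and $\eps_0>0$ such that the following holds. Consider a $b$-bounded system of forests, each with at most $\eps_0n$ ends. Using $2bs$ random cycles, we can give each end $s$ options so that:
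\begin{enumerate}[label=(S\arabic*)]
\item Given any other options, an option equals a given vertex with probability at most $3/n$.
\item W.h.p., pushes along these edges give a $b_1$-bounded system in which no forest has gained ends. Each end of a new forest lies in $P(a)$ for some old end $a$ of that forest, which we call its \emph{parent}. A clean end is the parent of exactly one new end.
\end{enumerate}
\end{lem}

\begin{proof}
Split the ends into $2b$ groups, each consisting of at most $\lceil n/2\rceil$ ends at distinct vertices. Let $C=17b$, and give each group a family of $s=2h(C)$ random cycles. The options of an end are the out-neighbors of its vertex in the family of its group. This gives (S1). Assume the conclusion of Lemma~\ref{lem:sparse} for each family, where $B_x(v)=N_Q[v]$ if the group has an end of $Q$ at $x$.

Let $c_0$ be a large constant. We claim that each end $a$ can choose an option $p(a)$ and a label in $[c_0]$ so that ends of the same forest choose different vertices, and ends with the same label have disjoint sets $N[p(a)]$, each taken in its own forest. Otherwise, by Theorem~\ref{thm:hax}, all choices of some nonempty set $I$ of ends are dominated by at most $2|I|$ choices. Some label occurs in at most $2|I|/c_0$ of these; let $Y$ be the union of their sets $N[p]$. For each forest $Q$, let $Y_Q$ be the set of options in the dominating choices that belong to $Q$. Then $|Y|\le6bn/c_0$ and $|Y_Q|\le s\eps_0n$, so Lemma~\ref{lem:sparse} applies to these sets. An end in $I$, at a vertex $x$ of a forest $Q$, has $h(C)$ options in $B_x(Y)$ or $h(C)$ options in $Y_Q$. Hence
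\[
|I|\le\frac{2b}C\Big(|Y|+\sum_Q|Y_Q|\Big)\le\frac{16b}C|I|<|I|,
\]
a contradiction.

Now go through the old ends $a$, and push along the edge to $p(a)$ unless the vertex of $a$ has degree two by then. The pivots in one forest are distinct. So a push moves an end, if at all, to an original neighbor of $p(a)$, or to $p(a')$ for an old end $a'$ situated at $p(a)$. A vertex to which no end moves finishes with degree two. Thus all new ends lie in the sets $N[p(a)]$ of their forest, and the system is $2c_0$-bounded. A clean end $a$ is pushed and moves into $P(a)$, and no other push affects $P(a)$.
\end{proof}

\subsection{Merging at constant cost}

The following lemma is the main step of the proof. Its second conclusion says that the unused part of the reserve can be kept almost exactly regular.

\begin{lem}[Merging lemma]\label{lem:merge}
For every $b$ there are integers $b',c,t,k_0$ such that the following holds for $k_0\le k\le n$ and $D=\lfloor k^{0.55}\rfloor$. Let $\cQ$ be a $b$-bounded system of at most $k$ forests. Let $H$ be an oriented simple graph, edge-disjoint from $\cQ$, with all in- and out-degrees in $\{D-1,D\}$. Let $R$ be the sum of $t$ random cycles. Then w.h.p.\ there are $H'\subseteq H$ and a system $\cQ'$ in $\bigcup\cQ+(H-H')+R$ such that:
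\begin{enumerate}[label=(\roman*)]
\item $\cQ'$ is $b'$-bounded, $|\cQ|-b'\le|\cQ'|\le|\cQ|$, and $\cQ'$ has at most $nk^{-0.004}$ ends;
\item all in- and out-degrees of $H'$ lie in $[D-b',D-c]$, and $e(H')\ge e(H)-cn-nk^{-0.004}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\theta=k^{-0.01}$, and let $\eps>0$ be small in terms of $b$. In this proof, constants in $O(\cdot)$ depend only on $b$, while those in $\Omega(\cdot)$ may depend on $\eps$.

Discard the at most $b/\eps$ forests with more than $\eps n$ ends. Apply Lemma~\ref{lem:scatter} twice, obtaining first a $b_1$-bounded and then a $b_2$-bounded system. From now on, $Q$ denotes a forest as it stands \emph{between} the two scatterings, its ends are called \emph{old}, and $m_Q$ is their number. The notation $s$, $P(a)$, clean and parent refers to the second scattering. An old end has at most $6s$ children, which we call \emph{siblings}. If a scattering fails we stop, and such outcomes count as zero in the expectations below.

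\medskip\noindent\emph{Live ends.}
If $\theta n/k\le m_Q\le n/(\theta k)$, call $Q$ \emph{small} and let its old ends form one \emph{bundle}. If $m_Q>n/(\theta k)$, call $Q$ \emph{large} and split its old ends into bundles of sizes between $n/(3\theta k)$ and $n/(\theta k)$. This is done before the second scattering. We write $m_B$ for the size of a bundle $B$; in large forests, $m_B\ge1/(3\theta)$. For an old end $a$ of $Q$, let
\[
T(a)=N_Q\big(N_H^+(P(a))\big).
\]
Then $|T(a)|=O(D)$. By (S1), given the options of any other ends,
\begin{equation}\label{eq:T}
\mathbb P[u\in T(a)]=O(D/n)\qquad\text{for every }u\in V.
\end{equation}
Call $a$ \emph{crowded} if some vertex of $T(a)$ lies in $T(a')$ for three other ends $a'$ of its bundle. The \emph{live} ends of $B$ are the children of its uncrowded members. We \emph{give up} all other new ends, meaning that we will not try to merge them. If $B$ has fewer than $m_B/2$ live ends we give them all up, and if it has an odd number we give up one. Thus $B$ has either no live ends or at least $m_B/3$.

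\begin{claim}\label{cl:live}
The expected number of ends given up so far is $O(\theta n)$. So is the expected number of unclean old ends of small forests.
\end{claim}

\begin{proof}
Forests with $m_Q<\theta n/k$ contribute at most $\theta n$ ends. By \eqref{eq:T}, an end is crowded with probability $O(D(m_BD/n)^3)=O(k^{-0.77})$.

Fix a bundle $B$ of $Q$, and reveal its options one by one after all others. Say that an option $p$ \emph{collides} if $N_Q[p]$ contains an old end of $Q$ or meets $N_Q[p']$ for an earlier option $p'$ belonging to $Q$. This has conditional probability $O(m_Q/n)$, and it spoils at most four ends that were clean so far. Also, each of the $sm_Q$ options belonging to $Q$ is the vertex of a member of $B$ with conditional probability at most $3m_B/n$. So the number of unclean ends in $B$ is at most $4Z_1+2Z_2$, where each $Z_i$ is dominated by a binomial variable of mean $O(m_Bm_Q/n)$.

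For small $Q$ this mean is $O(\theta m_B)$, and for large $Q$ it is $O(\eps m_B)$. By Markov's inequality in the first case and Chebyshev's in the second, $B$ has more than $m_B/4$ unclean ends with probability $O(\theta)$. The same bound holds for crowded ends. Hence $B$ has fewer than $m_B/2$ live ends with probability $O(\theta)$. Parity costs $1\le3\theta m_B$ end in a bundle of a large forest. In a small forest it costs an end only if another end has already been given up.
\end{proof}

\noindent\emph{The process.}
Allot $3sm_B$ \emph{rounds} to each bundle $B$. We perform the rounds in a uniformly random order, the \emph{schedule}, which is revealed as we go, and stop when fewer than $\theta n$ remain. Meanwhile we draw samples, in blocks of length $\eps n$. An arc $xp$ of $H$ is \emph{available} for $Q$ unless one of the following holds:
\begin{enumerate}[label=(A\arabic*)]
\item $p$ is an old end of $Q$, or one of its two $Q$-edges is missing from the current forest;
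\item $xp$ has been chosen in a round before, or $40b_2$ arcs into $p$ have been;
\item a $Q$-neighbor of $p$ occurs in a sample of the current block.
\end{enumerate}
Let $L$ be a large constant. A round for a bundle $B$ with $j>0$ live ends goes as follows.
\begin{enumerate}
\item If $j\ge4$, take a perfect matching on the live ends of $B$ that includes every pair forming the two ends of a path. Choose an ordered pair $(a,a')$ of distinct live ends uniformly among the pairs not in this matching. If $j=2$, take the two ends in random order. Both cease to be live.
\item Abort if $a,a'$ are siblings, or if they are the ends of one path that is not spanning.
\item Choose a uniformly random available out-arc at $a$ and rotate along it. Then do the same for $a'$. Keep the two ends on different paths, unless the forest is a single path. Abort if, at either choice, fewer than $D/2$ arcs are available. Let $(u,v)$ be the resulting pair of vertices.
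\item Let $\mu(u,v)$ be the probability that steps 1--3 produce $(u,v)$, computed before the bundle of this round was revealed. Abort if $\mu(u,v)>L/n^2$. Otherwise add the edge $uv$, which joins two paths or closes a Hamilton cycle.
\end{enumerate}
On aborting, we undo the rotations and give up $a,a'$. Whenever $B$ has fewer than $\theta m_B$ live ends, we give them up.

We must obtain the edges $uv$ from the samples. To do so, we proceed in \emph{trials}. In each trial we perform the next round with probability $1/L$, and otherwise do nothing. Given the past, a trial adds any particular pair $(u,v)$ with probability at most $1/n^2$. We can therefore generate one uniform sample per trial so that, whenever an edge is added, the sample is the added pair. By (A3) this sample is new. W.h.p.\ $6Lsb_1n$ trials suffice for all rounds. We allow that many, so the number of blocks is bounded.

\begin{claim}\label{cl:avail}
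For each $Q$ and $x$, the probability that at some time fewer than $D/2$ out-arcs of $x$ are available for $Q$ is $e^{-\Omega(D)}$.
\end{claim}

\begin{proof}
Each estimate below fails with probability $e^{-\Omega(D)}$, by Lemma~\ref{lem:conc}(a). Suppose $f:V\to[0,1]$ has sum at most $3D$ and is fixed before one of the scatterings. By (S1), in that scattering
\begin{equation}\label{eq:f}
\sum_a\sum_{z\in P(a)}f(z)=O(\eps D),
\end{equation}
where $a$ runs over the at most $\eps n$ ends of our forest.

Let $Y=N_H^+(x)$ and $Y'=N_Q[Y]$. Taking $f=1_Y$ in both scatterings shows that (A1) initially holds for $O(\eps D)$ vertices of $Y$. Next take $f(z)=|N_H^+(z)\cap Y'|/D$ in the second scattering. Each end chooses at most one arc, and an end at $z$ chooses a pivot in $Y'$ with conditional probability at most $2f(z)$. By \eqref{eq:f}, our forest chooses $O(\eps D)$ pivots in $Y'$. So (A1) always excludes only $O(\eps D)$ arcs at $x$.

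Over all forests, the conditional probabilities of choosing a pivot in $Y$ sum to at most $2b_2D$. So there are at most $4b_2D$ such choices, and (A2) excludes at most $D/10+b_2$ arcs. Finally, each block contains $O(\eps D)$ vertices of $Y'$, so (A3) excludes $O(\eps D)$ arcs.
\end{proof}

\begin{claim}\label{cl:spread}
For a suitable $L=L(b)$, each round aborts in step 4 with probability $e^{-\Omega(k^{0.05})}$.
\end{claim}

\begin{proof}
Fix $u,v$ and the number of the round. Condition on the first scattering and on the schedule, which is independent of the second scattering. Let $w_B$ be the proportion of the remaining rounds that belong to $B$ just before this round. Then $\sum w_B=1$ and $w_B\le3sm_B/(\theta n)$.

At a time when $B$ has $j$ live ends, let $Y_B$ be $j^{-2}$ times the number of ordered pairs of them whose parents $a,a'$ are distinct and satisfy $u\in T(a)$ and $v\in T(a')$. Put $Y_B=0$ if $j=0$. Step 1 chooses each pair with probability at most $2/j^2$. A given vertex can be reached from at most two pivots, so step 3 then gives $(u,v)$ with probability at most $16/D^2$. Thus, just before our round,
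\begin{equation}\label{eq:mu}
\mu(u,v)\le32\Lambda/D^2,\qquad\text{where }\Lambda=\sum_Bw_BY_B.
\end{equation}
Crowded ends were removed, so only $O(1)$ pairs are counted in $Y_B$. Also $j\ge\theta m_B$ if $j>0$, and $m_B\ge\theta n/k$. Hence $w_BY_B=O(k\theta^{-4}n^{-2})\le1/\lambda$, where $\lambda=n^2k^{-1.05}$.

In a round of $B$ with $j\ge4$, two given live ends both stay live with probability at most
\[
1-\frac4j+\frac2{j(j-2)}\le\Big(\frac{j-2}j\Big)^2.
\]
So each $Y_B$ is a supermartingale. Only one of them changes in each round, so $\prod_B(1+2\lambda w_BY_B)$ is a supermartingale too. The initial value of $Y_B$ is at most $O(m_B^{-2})$ times the number of pairs of distinct $a,a'\in B$ with $u\in T(a)$ and $v\in T(a')$. This bound depends only on the options of $B$. By \eqref{eq:T}, its expectation given all other options is at most $C_0D^2/n^2$, for some $C_0=C_0(b)\ge1$. Put $\omega=C_0\lambda D^2/n^2=\Omega(k^{0.05})$. As $e^y\le1+2y$ on $[0,1]$,
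\[
\E e^{\lambda\Lambda}\le\E\prod_B(1+2\lambda w_BY_B)\le\prod_B(1+2w_B\omega)\le e^{2\omega}.
\]
Take $L=96C_0$. By \eqref{eq:mu}, $\mu(u,v)>L/n^2$ implies $\lambda\Lambda>3\omega$, and therefore
\[
\E\big[\mu(u,v)1_{\mu(u,v)>L/n^2}\big]\le\frac{32}{\lambda D^2}\cdot3\omega e^{-3\omega}\cdot e^{2\omega}=\frac L{n^2}e^{-\omega}.
\]
Summing over $(u,v)$ proves the claim.
\end{proof}

\noindent\emph{The remaining ends.}
The two stopping rules leave $O(\theta n)$ ends. By Claims~\ref{cl:avail} and~\ref{cl:spread}, the expected number of aborts in steps 3 and 4 is at most $2kne^{-\Omega(D)}+O(n)e^{-\Omega(k^{0.05})}=O(\theta n)$.

Consider step 2. In a large forest, a round chooses siblings with probability $O(1/j)$, and can choose the ends of one path only when $j=2$. This gives $O(\log m_B)=O(\sqrt\theta\,m_B)$ aborts per bundle in expectation. In a small forest, siblings have an unclean parent. The other kind of abort happens at most once there, and only if another end of that forest has been given up. Together with Claim~\ref{cl:live}, this shows that the final system has $O(\sqrt\theta\,n)$ ends in expectation. It is $b_2$-bounded, because these ends have not moved since the second scattering.

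\medskip\noindent\emph{Regularizing the reserve.}
Let $U$ be the set of chosen arcs, including those chosen in aborted rounds. Let $W(xp)\le2b_2/D$ be the sum, over all choices of an arc, of the conditional probability of choosing $xp$. Then $\sum_pW(xp)=\deg_U^+(x)$. Set
\[
\xi(p)=\sum_xW(xp)-\deg_U^-(p)\in[-40b_2,2b_2],\qquad
\eta(x)=\frac1D\sum_{p\in N_H^+(x)}\xi(p).
\]
Now $D\eta(x)$ is a sum of martingale differences of total variance at most $2b_2D$, so $\E|\eta(x)|=O(D^{-1/2})$. Also, $\eta(x)=O(1)$ always.

Let $c=42b_2$. Give the arcs of $U$ weight $0$, and every other arc $xp$ weight
\[
1-\frac{c+\xi(p)}D+W(xp)\in[1-O(1/D),1].
\]
The weight entering $p$ is $\deg_H^-(p)-c+O(1/D)$, and the weight leaving $x$ is $\deg_H^+(x)-c-\eta(x)+O(1/D)$. Wherever one of these sums exceeds $D-c$, scale its terms down to make it $D-c$. This changes each weight by $O(1/D)$, and the total weight by $O(n/\sqrt D)$ in expectation. Lemma~\ref{lem:round} gives $H'\subseteq H-U$ with degrees in $[D-O(1),D-c]$ and with $\E\max\{0,e(H)-cn-e(H')\}=O(n/\sqrt D)$.

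\medskip\noindent\emph{From expectation to high probability.}
Let $t$ be the number of random cycles used, and let $b'$ be large in terms of $b,\eps,t$. Call a pair $(\cQ',H')$ \emph{admissible} if the following hold:
\begin{itemize}
\item $H'\subseteq H$ has all degrees in $[D-b',D-c]$;
\item $\cQ'$ is a system in $\bigcup\cQ+(H-H')+R$ with $|\cQ|-b'\le|\cQ'|\le|\cQ|$;
\item $\sum_{Q'\in\cQ'}(2-\deg_{Q'-R}(x))\le b'$ for every $x$.
\end{itemize}
Its \emph{cost} is its number of ends plus $\max\{0,e(H)-cn-e(H')\}$. Admissible pairs always exist: take $\cQ'=\cQ$ and round the constant weight $1-c/D$. Let $g(R)$ be the least cost. By the above and Markov's inequality, $g(R)=O(nk^{-0.005})$ with probability at least $1/2$. Deleting an edge of $R$ from $\cQ'$ preserves admissibility and raises the cost by two. So Lemma~\ref{lem:conc}(b) applies, and w.h.p.\ $g(R)\le O(nk^{-0.005})+2n^{0.6}\le nk^{-0.004}$.
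\end{proof}

\subsection{Using up the reserves}

We now apply the merging lemma twice. This is the only place where Theorem~\ref{thm:lac} is used.

\begin{lem}\label{lem:phase1}
There are absolute constants $b,t,d_0$ such that the following holds. If $G$ is a $d$-regular simple graph with $d\ge d_0$, then w.h.p.\ the sum of $G$ and $t$ random cycles contains a $b$-bounded system with between $d/2-b$ and $d$ members and at most $nd^{-1/500}$ ends.
\end{lem}

\begin{proof}
Let $k_1=d$, $D_1=\lfloor k_1^{0.55}\rfloor$, $k_2=2D_1$ and $D_2=\lfloor k_2^{0.55}\rfloor=\Theta(d^{0.3025})$. Orient $G$ so that all in- and out-degrees are $\lfloor d/2\rfloor$ or $\lceil d/2\rceil$. Give each vertex an independent uniform label in $\mathbb Z_\ell$, where $\ell=\lfloor d^{0.32}\rfloor$, and consider the arcs along which the label increases by one. Let $\eta=d^{-0.33}$ and $\Delta=d/(2\ell)$. By Chernoff's inequality and the local lemma, some labeling makes all in- and out-degrees of this digraph $(1\pm\eta)\Delta$.

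Round the constant weight $D_2/((1+\eta)\Delta)$ on these arcs by Lemma~\ref{lem:round}. As $2\eta D_2\le d^{-0.02}$, we get a digraph $H_2$ with degrees in $\{D_2-1,D_2\}$ and $e(H_2)\ge D_2n-nd^{-0.02}$. All its directed cycles have length at least $\ell$. The in- and out-degrees of $G-H_2$ differ by at most two, so rounding a constant weight again gives $H_1\subseteq G-H_2$ with degrees in $\{D_1-1,D_1\}$.

The degrees of the graph $G-H_1-H_2$ differ by $O(1)$, so Theorem~\ref{thm:lac} decomposes it into an $O(1)$-bounded system. Apply Lemma~\ref{lem:merge} to this system with $k_1$ and $H_1$. The degrees of the resulting $H_1'$ again differ by $O(1)$. Decompose it in the same way, and apply Lemma~\ref{lem:merge} with $k_2$ and $H_2$. The two systems together have $d/2-D_2\pm O(1)$ members and $O(nd^{-0.0022})$ ends.

We are left with $H_2'$, whose degrees lie in $[D_2-O(1),D_2-c]$ and which has $(D_2-c)n-O(nd^{-0.0022})$ arcs. By K\"onig's theorem it splits into $D_2-c$ digraphs with in- and out-degrees at most one. Their paths have $O(nd^{-0.0022})$ ends, with $O(1)$ at each vertex. They also contain at most $D_2n/\ell$ cycles, each of length at least $\ell>8D_2$. Every arc meets at most $4D_2$ arcs, so Theorem~\ref{thm:hax} gives a matching with one arc from each cycle. Deleting it gives the remaining forests.
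\end{proof}

\section{Phase II: Closing the forests into Hamilton cycles}\label{sec:two}

We first treat one forest by P\'osa's method, and then show how all the forests can share a bounded number of random cycles.

\subsection{Closing one forest}

A vertex is \emph{touched} if we add or delete an edge at it.

\begin{lem}\label{lem:posa}
Let $0<\delta<1$, let $Q$ be a forest, and let $Z\subseteq V$. Suppose each $x\notin Z$ has a list of edges $xp\notin Q$ with $N_Q[p]\cap Z=\emptyset$. Suppose the lists of each $X\subseteq V\setminus Z$ contain at least $\min\{9|X|,\delta n\}$ distinct pivots $p$. Let $Q$ have $m\le n$ ends outside $Z$. Then there is a procedure, using these edges and the samples of a block, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item It stops after at most $m/2$ successful samples. While the block has length at most $\gamma n$, where $\gamma=\delta^2/500$, each sample is successful with conditional probability at least $\gamma$.
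\item It touches $O(m\log(4n/m))$ vertices, all outside $Z$.
\item It produces a Hamilton cycle if $Q$ has no end in $Z$, and otherwise leaves at most two ends outside $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose $m\ge3$, or $Q$ is a Hamilton path with both ends outside $Z$. All added edges will avoid $Z$, so the condition $N_Q[p]\cap Z=\emptyset$ persists.

Let $S_i$ be the set of vertices to which an end outside $Z$ can be moved by at most $i$ successive rotations along listed edges. If $p\notin N_Q[S_i]$, then none of these sequences changes an edge at $p$, since the first such change would put $p$ or one of its $Q$-neighbors in $S_i$. So each listed pivot of $S_i$ that is outside $N_Q[S_i]$ and has degree two has a $Q$-neighbor in $S_{i+1}$. Even if we allow for two further exceptional pivots,
\[
|S_{i+1}|\ge\tfrac12(9|S_i|-3|S_i|-2)\ge2|S_i|\qquad\text{whenever }|S_i|\le\delta n/9.
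\]
Thus at least $\delta n/9$ vertices $u$ can be made an end by $O(\log(4n/m))$ rotations.

For each such $u$, fix a corresponding forest and repeat the argument in it. This time start from the ends outside $Z$ that are not on the path of $u$, and keep the moving end off the path of $u$. If the forest is a single path, start from its other end. The exceptional pivots are the ends of the path of $u$. We obtain at least $\delta^2n^2/81$ pairs $(u,v)$ for which, after $O(\log(4n/m))$ rotations, the edge $uv$ joins two paths or closes a Hamilton cycle.

A sample is \emph{successful} if it is new and is such a pair. This has probability at least $\delta^2/81-4\gamma\ge\gamma$. When it happens, we perform the rotations, add the edge, and repeat. In total we touch $O(\sum_{j\le m}\log(4n/j))=O(m\log(4n/m))$ vertices.
\end{proof}

By concavity, applying the lemma to at most $k$ forests with at most $M\le n$ ends in total touches $O(M\log(4nk/M))$ vertices. If $M\le\gamma^2n$, then w.h.p.\ one block serves all of them.

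\subsection{Sharing the random edges}

\begin{lem}[Closing lemma]\label{lem:phase2}
For every $b$ there are $t,k_0$ such that the following holds for $k\ge k_0$. Let $\cQ$ be a $b$-bounded system with at most $k$ members and at most $nk^{-1/500}$ ends. Then w.h.p.\ the sum of $\bigcup\cQ$ and $t$ random cycles contains $|\cQ|$ edge-disjoint Hamilton cycles.
\end{lem}

\begin{proof}
We go through the forests twice, with independent randomness.

\medskip\noindent\emph{First pass: reducing to $4nk^{-10}$ ends.}
Let $C=9(b+1)$ and $s=\max\{2h(C),10^5\}$. Take families $0,1,\dots,b$ of $s$ random cycles each. W.h.p.\ each satisfies Lemma~\ref{lem:sparse} with $B_x(v)=\{v\}$. Then lists consisting of at least $s/2$ out-edges from any one of these families at each vertex have the expansion required in Lemma~\ref{lem:posa}. We do not condition on this event, but stop if it turns out to fail. We reveal family $0$ at once, and the others only when needed.

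Treat the forests in turn. Let $Q$ be the current one, and let $A$ be the set of vertices touched so far, so that $|A|\le nk^{-1/1000}$. Start with $Z=A$. While some vertex outside $Z$ has more than $s/2$ out-neighbors from family $0$ in $N_Q[Z]$, add it to $Z$. We finish with $|Z|\le2|A|$, since by Lemma~\ref{lem:sparse} a set of size at most $6|A|$ cannot cause $|A|>0$ additions. Each $x\notin Z$ lists its out-edges in family $0$ that lead outside $N_Q[Z]$. These edges are unused.

Now consider each vertex $x\in Z$ that carries an end of $Q$. If $Q$ is the $i$-th forest with an original end at $x$, reveal the out-edges of $x$ in family $i$. If at least $s/2$ of them lead outside $N_Q[Z]$, we \emph{admit} $x$ with these edges as its list. Otherwise $x$ is \emph{stranded}, which has conditional probability at most
\[
2^s\big(12k^{-1/1000}\big)^{s/2}\le k^{-20}.
\]
Apply Lemma~\ref{lem:posa} with the admitted vertices removed from $Z$.

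The number of strandings is dominated by $\mathrm{Bin}(n,k^{-20})$, so by Chebyshev's inequality it is w.h.p.\ at most $nk^{-10}$. A forest with no stranded vertex becomes a Hamilton cycle, and one with $f\ge1$ stranded vertices keeps at most $2f+2\le4f$ ends. Each remaining end lies at a vertex that carried an end of the same forest before, or at a vertex first touched by that forest. Hence the system is now $b_1$-bounded, where $b_1=2b+2$.

\medskip\noindent\emph{Second pass: closing all forests.}
Let $\Gamma$ be the union of the forests at this point. Let $B(v)$ be the ball of radius two around $v$ in $\Gamma$, so $|B(v)|\le5k^2$. Put
\[
C_1=2b_1+3,\qquad h_1=h(C_1),\qquad C_2=2(h_1+1),\qquad s=2h(C_2)+4.
\]
Take one new family of $s$ random cycles. We may assume that Lemma~\ref{lem:sparse} holds for these balls with $C_1$ and with $C_2$, and for singletons with $C=9$. All sets to which we apply the first two statements have size $O(nk^{-9})$, which is small enough.

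We maintain sets $Z\subseteq S$, initially empty. Before each forest is treated, they will satisfy:
\begin{enumerate}[label=(I\arabic*)]
\item each $x\notin Z$ has fewer than $s/2$ out-neighbors in $B(S)$, and its out-edges are unused;
\item each edge added during this pass has both endpoints in $S$;
\item no forest has an end in $Z$.
\end{enumerate}
Given these, let each $x\notin Z$ list its out-edges leading outside $B(S)$. By (I2), Lemma~\ref{lem:posa} applies, and it turns the next forest into a Hamilton cycle. We then restore the invariants by \emph{retiring} the set $A$ of vertices it touched, as follows. All these sets $A$ have total size at most $nk^{-9}$.

Let $S_0$ be the current $S$. Add the vertices of $A$ to $Z$ one at a time, and then keep adding any vertex with at least $s/2$ out-neighbors in $B(S)$. When a vertex $x$ is added, it \emph{nominates} $h_1$ unused out-edges $xp$ with $p\notin B(S_0)$, and we add $x$ and these vertices $p$ to $S$. This is possible by (I1), as the new Hamilton cycle uses at most two edges at $x$. We always have $|S|\le(h_1+1)|Z|$. By Lemma~\ref{lem:sparse} with $C_2$, at most half of $Z$ lies outside the sets $A$. So, inductively, $|Z|\le2nk^{-9}$ throughout.

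Next, each newly added vertex \emph{selects} $b_1+1$ of its nominated edges, so that the heads of all selected edges are at pairwise $\Gamma$-distance more than two. To see that this is possible, apply Theorem~\ref{thm:hax} with $b_1+1$ classes for each new vertex. A failure gives a nonempty set $X$ of new vertices, and a set $S'$ with $|S'|\le2(b_1+1)|X|$, such that each vertex of $X$ has $h_1$ out-neighbors in $B(S')$. This contradicts Lemma~\ref{lem:sparse} with $C_1$.

Finally, while some forest has an end at a newly added vertex, push it along a selected edge of that vertex which has not been used yet. We check that we never run out of edges. The heads $p$ of the edges selected in all retirements have disjoint sets $N_\Gamma[p]$, and those of the current retirement have $N_\Gamma[p]\cap S_0=\emptyset$. Just before a push with pivot $p$, each forest edge at $p$ is an edge of $\Gamma$ or a selected edge $pp'$. So the push moves the end, if at all, to a $\Gamma$-neighbor of $p$, or to such a vertex $p'$ while deleting $pp'$. Consequently, over all retirements, each vertex receives at most one end, and no end moves into the current $S_0$. Thus $b_1+1$ edges per vertex suffice. The pushes terminate, and (I1)--(I3) hold again.
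\end{proof}

\section{Phase III: Decomposing the remainder}\label{sec:three}

In this section, a \emph{$2$-factor} is a loopless $2$-regular multigraph on $V$. Orient its cycles to get a permutation $\pi$. A \emph{$(q,m)$-pattern} consists of $q$ cyclic sequences $(x_0,\dots,x_{m-1})$ such that all $2qm$ vertices $x_j,\pi(x_j)$ are distinct. The first terms of the sequences are its \emph{roots}. Its \emph{edges} are the pairs $x_j\pi(x_{j+1})$, which form a matching. If a Hamilton cycle $F$ contains these edges, we can \emph{switch} along any of the sequences, exchanging its edges for the edges $x_j\pi(x_j)$ of the $2$-factor. This gives two new $2$-factors.

\begin{lem}[Planting lemma]\label{lem:plant}
Let $m\ge\log^2n$ and $qm\le n^{0.1}$. Fix $\pi$ and $q$ roots $x$ such that the $2q$ vertices $x,\pi(x)$ are distinct. Choose a uniformly random $(q,m)$-pattern with these roots, and then a uniformly random Hamilton cycle $F$ containing its edges. Then the law of $F$ is within $o(1)$ of uniform in total variation.
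\end{lem}

We prove this in the next subsection. It allows us to assume that a random cycle comes with a random pattern.

\begin{lem}\label{lem:phase3}
For every $2$-factor $Q$, the sum of $Q$ and seven random cycles w.h.p.\ decomposes into eight Hamilton cycles.
\end{lem}

\begin{proof}
We use three steps. Each splits the sum of a $2$-factor $Q$ and a new random cycle $F$ into two $2$-factors, to which the next step is applied. This uses $1+2+4$ random cycles.

\medskip\noindent\emph{Step 1: obtaining at most $\log^2n$ cycles.}
Choose one \emph{special} vertex on each odd cycle of $Q$. The number of other, \emph{ordinary}, vertices is even. Color $F$ red and blue so that the color changes exactly at the ordinary vertices, choosing at random between the two ways. Color $Q$ with the same property. On even cycles use a fixed coloring, and on odd cycles give the edges at the special vertex the color opposite to its $F$-edges. Both color classes are $2$-factors.

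After suppressing the special vertices, each class is the union of two perfect matchings on the ordinary vertices. Given the colors at the special vertices, the matching from $Q$ is fixed, and the one from $F$ is uniform by symmetry. So the expected number of cycles is at most $\sum_{j\le n/2}1/(2j-1)\le\log n$, and Markov's inequality completes the step.

\medskip\noindent\emph{Step 2: making all cycles long.}
Call a cycle \emph{long} if its length is at least $n^{0.99}$, and suppose $Q$ has at most $\log^2n$ cycles. Choose a root on each cycle that is not long; if there is none, do nothing. Plant a pattern with $m=\lceil\log^2n\rceil$. By a union bound, w.h.p.\ its other points lie on long cycles and are pairwise at distance more than $n^{0.99}$ in $Q$, and its edges are pairwise at distance more than $n^{0.99}$ in $F$. Switch along all the sequences. Every changed cycle contains a whole segment between consecutive deleted edges of $F$ or of a long cycle of $Q$. So both new $2$-factors have only long cycles.

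\medskip\noindent\emph{Step 3: obtaining two Hamilton cycles.}
Suppose $Q$ has $\kappa\le n^{0.01}$ cycles, all long. Take $m=n^{0.02}+O(1)$ with $m\equiv\kappa\pmod2$, let $q=m^3$, and plant a pattern with random roots. Up to $o(1)$ in total variation, its points are independent and uniform. W.h.p.\ every sequence meets every cycle of $Q$.

Fix the set of points of such a sequence. Their cyclic order is a uniform $m$-cycle $\zeta$. Let $\beta$ send each point to the next one along $Q$. Then $\beta$ is even, and switching makes $Q$ a Hamilton cycle exactly when $\beta\zeta$ is an $m$-cycle. We count such $\zeta$ as in \cite{Fri}. Build $\zeta$ as a growing path. When $j\ge2$ points are unvisited, at most one choice closes a cycle of $\beta\zeta$. The last two values of $\zeta$ are forced. They leave $\beta\zeta$ with at most two cycles, and hence with one, by parity. So the probability of success is at least $(m-2)!/(m-1)!\ge1/m$.

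Now fix the whole pattern, and delete the $m$ edges of one sequence from $F$. The remaining paths pair up the $2m$ endpoints, uniformly among the $\prod_{j=2}^m(2j-2)$ pairings that form a single cycle with the deleted edges. Build a pairing one pair at a time. When $2j\ge4$ endpoints remain, a given endpoint has at least $2j-3$ partners that close a cycle with neither the deleted nor the inserted edges. So switching leaves $F$ a Hamilton cycle with probability at least $\prod_{j=2}^m\frac{2j-3}{2j-2}\ge1/m$.

These pairings are independent for different sequences, since they depend on the relative order and directions of disjoint sets of edges in $F$. Hence some sequence works for both $Q$ and $F$, except with probability at most $(1-m^{-2})^q+o(1)=o(1)$. We switch along that sequence only.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:contig}, it suffices to treat the case where $R$ is the sum of a sufficiently large fixed number of random cycles and possibly one perfect matching.

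If $d$ exceeds a large absolute constant, apply Lemma~\ref{lem:phase1} and then Lemma~\ref{lem:phase2} with $k=d$. W.h.p.\ we find $d/2-O(1)$ edge-disjoint Hamilton cycles in the sum of $G$ and $O(1)$ of the random cycles. The other edges of this sum form a regular multigraph $J$ whose degree is bounded by an absolute constant. For smaller $d$, let $J=G$.

Add the perfect matching of $R$, if there is one, to $J$. If the degree of $J$ is now odd, then $n$ is even. In that case split an unused random cycle into two perfect matchings, add one to $J$, and keep the other for the decomposition. By Petersen's theorem, $J$ splits into $O(1)$ $2$-factors. Apply Lemma~\ref{lem:phase3} to each, with seven unused random cycles. The random cycles that are still unused complete the decomposition.
\end{proof}

\subsection{Moment computations}

\begin{proof}[Proof of Lemma~\ref{lem:plant}]
A random cycle contains a given union of $p$ disjoint nontrivial paths with $e$ edges in total with probability $2^p/((n-1)\cdots(n-e))$. Let $X$ count the patterns with the given roots whose edges lie in a random cycle. Then
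\[
\E X=(1+o(1))(2^m/n)^q,
\]
and the planted law has density $X/\E X$. It suffices to prove $\E X^2\le(1+o(1))(\E X)^2$. So we fix a pattern $\gamma$ and show that, given that its edges are present, $X$ has expectation at most $(1+o(1))\E X$.

Call an edge of a pattern $\gamma'$ \emph{old} if it is an edge of $\gamma$. Give old edges weight $1$, other edges meeting an edge of $\gamma$ weight $1/n$, and all remaining edges weight $2/n$. The conditional probability that $\gamma'$ is present is at most $1+o(1)$ times the product of its weights. We sum the weights separately for each sequence $(x'_j)$ of $\gamma'$. Let $(x_j)$ be the sequence of $\gamma$ with the same root.

The edges of $\gamma$ form a matching. So if $x'_j\pi(x'_{j+1})$ is old, then each of $x'_j,x'_{j+1}$ determines the other. If all $m$ edges are old, the two sequences agree and the weight is $1$. Otherwise the $\rho$ edges that are not old cut the cyclic sequence into $\rho$ \emph{runs}.

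Suppose the run of the root has $i$ old edges after the root and $i'$ before it. This run agrees with $(x_j)$. Hence $\rho\ge2$, and both edges leaving the run have weight $1/n$. Any other run can be chosen in at most $n$ ways, and in at most $2qm$ ways if it has an old edge. Suppose $g$ other runs have old edges, say $l_1,\dots,l_g\ge1$ of them. Then $\rho=m-i-i'-\sum l_a$. The positions of these runs can be chosen in at most $m^g$ ways, so the total weight of such sequences is at most
\[
m^g\cdot\frac14\Big(\frac2n\Big)^\rho n^{\rho-1}\Big(\frac{2qm}n\Big)^g
=\frac{2^m}n\cdot2^{-i-1}2^{-i'-1}\prod_{a=1}^g\frac{2qm^2}n2^{-l_a}.
\]
Sum over $i,i',g\ge0$ and $l_1,\dots,l_g\ge1$. Including the sequence $(x_j)$ itself, the total weight for one root is at most
\[
\frac{2^m}n\Big(1+O\big(qm^2/n+n2^{-m}\big)\Big).
\]
Its $q$-th power is $(1+o(1))(2^m/n)^q$, as required.
\end{proof}

\section{Concluding remarks}

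Our proof gives a very large value of $r_0$, and we do not determine the least one. Unlike the result of \cite{HLMM}, Theorem~\ref{thm:main} cannot hold for all $d$ with a single random $2$-factor. If $G$ consists of two cliques of order $n/2$, then a Hamilton decomposition needs at least $n/2$ edges between them. The number supplied by a random $2$-factor fluctuates around $n/2$ on the scale $\sqrt n$. We know of no such obstruction when $d=o(n)$.

\begin{conj}
Let $2\le d=o(n)$, let $G$ be a $d$-regular graph on $n$ vertices, and let $F\sim G_{n,2}$. Then w.h.p.\ $G+F$ has a Hamilton decomposition.
\end{conj}

This would imply the Linear Arboricity Conjecture for every even degree. It would also be interesting to know whether Theorem~\ref{thm:main} remains true when $R$ is any sufficiently good regular expander and $G$ is chosen after $R$.

\end{document}
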